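\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\W}{\mathcal{W}_2}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\sa}{\mathsf{a}}
\newcommand{\sbb}{\mathsf{b}}
\newcommand{\sfs}{\mathsf{s}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Law}{Law}
\DeclareMathOperator{\sd}{sd}

\begin{document}

\title{Optimal rates of propagation of chaos for Cucker--Smale systems with heavy tails}
\author{Claude}
\date{Autonomous unpublished manuscript}
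\subjclass{92D25, 35Q83}
\keywords{Cucker--Smale, propagation of chaos, Wasserstein distance, Fisher information}

\begin{abstract}
We consider $N$ Cucker--Smale agents with a heavy tail kernel and independent, compactly supported initial data. For data of finite Fisher information we determine the Wasserstein-2 distance between the $k$-th marginal and the $k$-fold product of the kinetic solution, for all $2\le k\le N$ and all times. With $\eta=\sqrt{k/N}$, its order for $t\ge1$ is
\[
\min\{\eta^2t^2,\eta t\}+\min\{\eta^2e^{(\Lambda+o(1))t},\eta\},
\]
where $\Lambda$ is the largest communication rate in the limiting flock. In the frame of the center of mass, positions are chaotic at the optimal rate $k/N$ uniformly in time. In phase space the uniform rate is $(k/N)^\gamma$ with $\gamma>1/2$. One can take $\gamma=1$ under a pinching condition, and we show that one cannot in general. For $C^1$ data an additional term $\sqrt k\,N^{-3/4}$ appears, and it is needed. Under Rayleigh friction and self-propulsion we reduce the known quadratic growth in time to linear.
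\end{abstract}

\maketitle

\section{Background and main results}

The Cucker--Smale system \cite{CS} describes $N$ agents in $\R^n$ that align their velocities:
\begin{equation}\label{e:CS}
\dot x_i=v_i,\qquad \dot v_i=\frac1N\sum_{j=1}^N\phi(x_i-x_j)(v_j-v_i).
\end{equation}
Throughout, the kernel $\phi>0$ is smooth on $\R^n$, radial, non-increasing, and has a heavy tail:
\[
\int_0^\infty\phi(r)\dd r=\infty .
\]
The kinetic counterpart of \eqref{e:CS}, derived in \cite{HT,HL}, is
\begin{equation}\label{e:VE}
\p_tf+v\cdot\nabla_xf+\nabla_v\cdot(fF_t)=0,\qquad F_t(x,v)=\int\phi(x-y)(w-v)\dd f_t(y,w).
\end{equation}
Let $f_0$ be a probability measure with compact support $K$. We start \eqref{e:CS} from independent points $Z_1,\dots,Z_N$ with law $f_0$, and write $f^{(k)}_t$ for the law of the first $k$ agents. This is the $k$-th marginal of the solution to the Liouville equation. Propagation of chaos is measured by the Wasserstein distance $\W(f_t^{(k)},f_t^{\otimes k})$, taken with the Euclidean norm of $\R^{2nk}$. We write
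\[
\eta=\sqrt{k/N},\qquad \e=1/\sqrt N .
\]

Natalini and Paul \cite{NP} bounded this distance by $Ce^{Ct}\eta$; see \cite{BCC} for systems with noise. Nguyen and Shvydkoy \cite[Theorem 1.1]{NS} used flocking to obtain, for $f_0\in C^1_0$,
\begin{equation}\label{e:NS}
\W(f_t^{(k)},f_t^{\otimes k})\le Ct\sqrt{k/N}.
\end{equation}
Building on the stability theory of \cite{HKZ}, Gerber and Vaes \cite{GV} proved the bound $C\sqrt{k/N}$ uniformly in time once the center of mass is subtracted. Kldiashvili, Rossi and Trussardi \cite{KRT} recently obtained the same rate for the Motsch--Tadmor model in a moving frame.

These results compare each agent with the kinetic characteristic that starts at the same point. Such a coupling cannot go below $\sqrt{k/N}$, because the mean velocity already fluctuates by $N^{-1/2}$. For diffusions, Lacker \cite{La} discovered that the true rate is $k/N$; see \cite{LL} for uniformity in time. His entropy method relies on the noise. Without noise, errors of order $1/N$ are known against smooth test functions \cite{Du,CST}; see also \cite{PPS}. We know of no Wasserstein estimate for \eqref{e:CS} below $\sqrt{k/N}$. In this work we find the true rate, together with its dependence on time.

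Two constants attached to the flock enter the answer. By Galilean invariance we assume that $\int x\dd f_0=\int v\dd f_0=0$. Let $D_0$ and $A_0$ be the diameters of $K$ in $x$ and in $v$, and define $D$ and $\lambda$ by
\[
\int_{D_0}^D\phi(r)\dd r=A_0,\qquad \lambda=\phi(D).
\]
The classical flocking estimates \cite{HL,CFRT} state that, for both \eqref{e:CS} and \eqref{e:VE},
\begin{equation}\label{e:flock}
|x-x'|\le D,\qquad |v-v'|\le A_0e^{-\lambda t}
\end{equation}
for any two members of the flock. Hence the spatial marginal $\rho_t$ of $f_t$ has a limit $\rho_\infty$. We set
\[
\Lambda=\max_{\supp\rho_\infty}\phi*\rho_\infty\in[\lambda,\phi(0)].
\]
The regularity of the data enters through the modulus
\[
\omega_k(r)=\begin{cases}
1&\text{for an arbitrary measure }f_0,\\
\min\{1,\sqrt k\,r+\sqrt r\}&\text{if }f_0\in H^1,\\
\min\{1,\sqrt k\,r\}&\text{if }\sqrt{f_0}\in H^1 .
\end{cases}
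\]
The second case contains the class $C_0^1$ of \cite{NS}. The third case is that of finite Fisher information, and it contains every density in $C^2_0$. Constants may depend on $n$, $\phi$, $f_0$ and the chosen exponents, but never on $t$, $k$, $N$.

\begin{theorem}\label{t:main}
Let $0<\Lambda_-<\Lambda<\Lambda_+$. For all $t\ge0$ and $1\le k\le N$,
\begin{equation}\label{e:upper}
\W(f_t^{(k)},f_t^{\otimes k})\le C\sqrt{\frac kN}\left[t\,\omega_k\Big(\frac t{\sqrt N}\Big)+\min\{1,t\}\,\omega_k\Big(\frac{e^{\Lambda_+t}}{\sqrt N}\Big)\right].
\end{equation}
Put $\cE_L=\min\{\eta^2t^2,\eta t\}+\min\{1,t\}\min\{\eta^2e^{Lt},\eta\}$. If $\sqrt{f_0}\in H^1$, then for all $t\ge0$ and $2\le k\le N$,
\begin{equation}\label{e:two}
c\,\cE_{\Lambda_-}\le\W(f_t^{(k)},f_t^{\otimes k})\le C\,\cE_{\Lambda_+}.
\end{equation}
The lower bound needs no regularity: it holds for every $f_0$ with $A_0>0$.
\end{theorem}

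Since $\omega_k\le1$, estimate \eqref{e:upper} contains \eqref{e:NS}. By \eqref{e:two}, the distance passes through four regimes.
\begin{itemize}
\item It is of order $k/N$ at each fixed $t>0$, and then grows exponentially.
\item It reaches $\eta$ at $t\approx\Lambda^{-1}\log(1/\eta)$, and stays at that level until $t\approx\eta^{-1/2}$.
\item It grows like $\eta^2t^2$ until $t\approx\eta^{-1}$.
\item From then on it is of order $\eta t$. Only in this regime is \eqref{e:NS} sharp.
\end{itemize}
The estimate in \cite{NS} is stated with the further bound $C\sqrt k$. The last regime shows that this bound must be dropped. Each of the two flocks has bounded diameter, but they drift apart, as is also noted in \cite{GV}.

We now remove the drift. Let $(x^N,v^N)=\frac1N\sum_j(x_j,v_j)$. Let $\hat f^{(k)}_t$ be the law of $(x_i-x^N,v_i-v^N)_{i\le k}$, and let $\hat\rho_t^{(k)}$ be its spatial marginal. Set
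\[
\gamma_*=\frac{\Lambda}{2(\Lambda-\lambda)}\in\big(\tfrac12,\infty\big].
\]

\begin{theorem}\label{t:unif}
Let $\gamma\le1$ and $\gamma<\gamma_*$. If $\sqrt{f_0}\in H^1$, then for all $1\le k\le N$,
\[
\sup_{t\ge0}\W(\hat\rho_t^{(k)},\rho_t^{\otimes k})\le C\frac kN,\qquad
\sup_{t\ge0}\W(\hat f_t^{(k)},f_t^{\otimes k})\le C\Big(\frac kN\Big)^{\gamma}.
\]
If $f_0\in H^1$, the same bounds hold with $C\sqrt k\,N^{-3/4}$ added to the right hand sides.
\end{theorem}

Thus the uniform rate of \cite{GV} improves by a power for every heavy tail kernel. For data of finite Fisher information it becomes $k/N$ when $\Lambda<2\lambda$, for instance when $\phi(0)<2\phi(D)$. One would like to have $k/N$ with no such condition. This is false, and none of the exponents above can be improved.

\begin{proposition}\label{p:sharp}
\leavevmode
\begin{enumerate}
\item[(a)] For every $f_0$, $t\ge0$ and $2\le k\le N$,
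$\W(\hat\rho_t^{(k)},\rho_t^{\otimes k})\ge\frac{k}{48N}\big(\int|x|^2\dd\rho_t\big)^{1/2}$.
\item[(b)] For any $0<\lambda<\Lambda$ there are $\phi$ and $f_0\in C_0^\infty$ with these constants such that
$\sup_t\W(\hat f_t^{(k)},f_t^{\otimes k})\ge c\sqrt k\,N^{-\gamma_*}$ for all $N\ge2$.
\item[(c)] For $\phi\equiv1$ there is $f_0\in C_0^1$ such that, at $t=\log2$ and for all large $N$,
$\W(f_t^{(k)},f_t^{\otimes k})\ge c\sqrt k\,N^{-3/4}(\log N)^{-3/2}$.
\end{enumerate}
\end{proposition}

We leave open the endpoint exponents $\Lambda_\pm=\Lambda$ and $\gamma=\gamma_*$, and the lower bound in \eqref{e:two} for $k=1$.

The upper bounds are proved in two stages. First we show that, up to an error of order $k/N$, the $k$ tagged agents move independently in a common centered random field of size $N^{-1/2}$. Here we differentiate the flow with respect to the initial measure, in the spirit of \cite{CST,DT,Du}. Then we show that a centered perturbation changes the law only at second order, because $k$ agents carry little information about it. A related gain from matching moments is known for Gaussian smoothing \cite{CNW}. In our setting the regularity of $f_0$ plays the role of the noise.

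Finally, we consider the system with self-propulsion and Rayleigh friction from \cite{LRS},
\begin{equation}\label{e:CSR}
\begin{gathered}
\dot x_i=v_i,\qquad
\dot v_i=\frac1N\sum_j\phi(x_i-x_j)(v_j-v_i)+\sigma v_i(\theta_i-|v_i|^p),\\
\dot\theta_i=\frac\kappa N\sum_j\phi(x_i-x_j)(\theta_j-\theta_i),
\end{gathered}
\end{equation}
where $\sigma,\kappa,p>0$. For sectorial data and $\phi(r)\gtrsim(1+r^2)^{-1/2}$, the rate obtained in \cite{NS} is $t^2\sqrt{k/N}$.

\begin{theorem}\label{t:forced}
Let $f_0$ be a probability measure with compact support in $\{(x,v,\theta):v\cdot e_n>0,\ \theta>0\}$, with no condition on its mean. For every heavy tail kernel, \eqref{e:upper} holds for \eqref{e:CSR} and its Vlasov equation with some $\Lambda_+>0$. In particular, $\W(f_t^{(k)},f_t^{\otimes k})\le Ct\sqrt{k/N}$.
\end{theorem}

\section{Upper bounds for the forceless system}\label{s:upper}

\subsection{The flow map as a function of the initial measure}
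For a probability measure $\mu\in\cP(K)$, define $\Phi^\mu_t=(X,V):\R^{2n}\to\R^{2n}$ by $\Phi_0^\mu=\mathrm{id}$ and
\begin{equation}\label{e:flow}
\p_tX(z)=V(z),\qquad \p_tV(z)=\int\phi(X(z)-X(y))\,(V(y)-V(z))\dd\mu(y).
\end{equation}
This is an ODE in the space $C^m$ of any closed ball containing $K$. Its right hand side is smooth in $(X,V)$ and affine in $\mu$. The solution is global by the maximum principle for velocities, and it depends smoothly on $z$ and on $\mu$ in the total variation norm.

The kinetic flow is $\bar\Phi_t=(\bar X_t,\bar V_t)=\Phi_t^{f_0}$, so that $f_t=\bar\Phi_t\sharp f_0$. The agents are $(x_i,v_i)=\Phi_t^{\mu^N}(Z_i)$, where $\mu^N=\frac1N\sum_j\delta_{Z_j}$. By conservation of momentum, the centered flow is
\begin{equation}\label{e:center}
\hat\Phi^\mu_t=(\hat X,\hat V)=\Phi_t^\mu-\int\Phi_t^\mu\dd\mu=\Phi_t^\mu-\int(x+tv,v)\dd\mu .
\end{equation}

Fix $0<\lambda_-<\lambda$ and $\Lambda_+>\Lambda$. Let $B$ be a closed neighborhood of $K$, and define $D_B$ from the diameters of $B$ in the same way as $D$. We take $B$ so small that $\lambda_B=\phi(D_B)>\lambda_-$. Write $\osc g=\max_{z,y\in B}|g(z)-g(y)|$. Suppose that
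\[
\p_tg(z)=\int b(z,y)(g(y)-g(z))\dd\mu(y)+r(z),\qquad b\ge b_0\ge0 .
\]
Then for almost every $t$,
\begin{equation}\label{e:osc}
\frac{\mathrm d}{\mathrm dt}\osc g\le-b_0\osc g+\osc r .
\end{equation}
Indeed, if $(z,z')$ is a maximizing pair and $e$ is the direction of $g(z)-g(z')$, then $e\cdot(g(y)-g(z))\le0\le e\cdot(g(y)-g(z'))$ for all $y\in B$. So $b$ can be replaced by $b_0$ at both points.

\begin{lemma}\label{l:ode}
Let $0<\beta<b_0$, and let $P,Q\ge0$ satisfy, for $t\ge T$,
\[
\dot P\le Q,\qquad \dot Q\le-b_0Q+C_0e^{-\beta t}(1+P).
\]
Then $P\le C$ and $Q\le Ce^{-\beta t}$. If $P(T)\le1$ and $Q(T)=0$, then $C$ does not depend on $T$, and so $\int_T^\infty Q\dd t\to0$ as $T\to\infty$.
\end{lemma}
\begin{proof}
The function $L=1+P+Q/b_0$ satisfies $\dot L\le C_0b_0^{-1}e^{-\beta t}L$, so it is bounded. Now integrate the inequality for $Q$.
\end{proof}

Let $\nu$ be a signed measure on $K$ with zero mass and total variation at most $2$. We write $\p_s$ for differentiation along $\mu+s\nu$ at $s=0$.

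\begin{lemma}\label{l:der}
For every $\p=\p_z^\alpha\p_s^j$ one has on $B$, uniformly in $\mu\in\cP(K)$ and in $\nu$,
\[
|\p\hat X|\le C,\qquad|\p\hat V|\le Ce^{-\lambda_-t}.
\]
If $j\ge1$, then also $|\p X|\le Ct$ and $|\p V|\le C\min\{1,t\}$.
\end{lemma}
\begin{proof}
Let $P_\p$ and $Q_\p$ be the maxima over $z,y\in B$ of $|\p(X(z)-X(y))|$ and $|\p(V(z)-V(y))|$. We show by induction on $|\alpha|+j$ that $P_\p\le C$ and $Q_\p\le Ce^{-\lambda_-t}$.

At order zero, \eqref{e:osc} gives $\dot P\le Q$ and $\dot Q\le-\phi(P)Q$. As in \cite{HL}, the quantity $Q+\int_0^P\phi$ does not increase. Hence $P\le D_B$ and $Q\le Ce^{-\lambda_Bt}$.

At positive order, the Leibniz rule gives
\[
\p_t\p V(z)=\int\phi(X(z)-X(y))\,\p(V(y)-V(z))\dd\mu(y)+r(z).
\]
Each term of $r$ contains a derivative of $V(y)-V(z)$ of lower order, possibly of order zero. Each is at most linear in $\p(X(z)-X(y))$. So $|r|\le Ce^{-\lambda_-t}(1+P_\p)$. If $\alpha=0$ we use \eqref{e:osc}. If $\alpha\ne0$, the integral is $-a\,\p V(z)$ with a scalar $a\ge\lambda_B$. In both cases $P_\p,Q_\p$ satisfy Lemma~\ref{l:ode} with $b_0=\lambda_B$ and $\beta=\lambda_-$. This closes the induction.

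Since $\hat\Phi^\mu_t(z)=\int(\Phi_t^\mu(z)-\Phi_t^\mu(y))\dd\mu(y)$, the first assertion follows. The second follows from \eqref{e:center} when $t\ge1$. For $t\le1$, note that $\p\Phi^\mu_t$ vanishes at $t=0$ and has a bounded time derivative.
\end{proof}

In particular, $\bar X_t$ converges on $B$ to a continuous map $X_\infty$, and $X_\infty(K)=\supp\rho_\infty$. With $a_t=\phi*\rho_t$ we have
\begin{equation}\label{e:a}
|\bar X_t-X_\infty|+|a_t(\bar X_t)-a_\infty(X_\infty)|\le Ce^{-\lambda_-t}\quad\text{on }B.
\end{equation}
Shrinking $B$, we may assume that $a_\infty(X_\infty)\le\Lambda_1$ on $B$ for some $\Lambda_1<\Lambda_+$.

The kinetic flow collapses in velocity. The next lemma measures the collapse and shows that none occurs in position.

\begin{lemma}\label{l:lift}
One has $\|(D\bar\Phi_t)^{-1}\|_{C^1(B)}\le Ce^{\Lambda_+t}$. Moreover, there are matrix fields $R_t$ on $B$ with $D\bar X_t\,R_t=I$ and $\|R_t\|_{C^1(B)}\le C$.
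\end{lemma}
\begin{proof}
The matrix $J_t=D\bar\Phi_t(z)$ solves $\dot J=\mathsf AJ$, where
\[
\mathsf A=\begin{pmatrix}0&I\\ \Gamma&-aI\end{pmatrix},\qquad a=a_t(\bar X_t),\qquad\Gamma=(\nabla_xF_t)(\bar\Phi_t).
\]
By Lemma~\ref{l:der}, $|\Gamma|\le Ce^{-\lambda_-t}$ and $|\nabla_z\mathsf A|\le C$. The inverse solves $\frac{\mathrm d}{\mathrm dt}J^{-1}=-J^{-1}\mathsf A$, which for a row $(\mathsf p,\mathsf q)$ reads $\dot{\mathsf p}=-\mathsf q\Gamma$, $\dot{\mathsf q}=-\mathsf p+a\mathsf q$. By \eqref{e:a}, the quantity $|\mathsf q|+|\mathsf p|/\Lambda_1$ grows at a rate of at most $\Lambda_1+Ce^{-\lambda_-t}$. So the propagator of this equation from time $s$ to time $t$ has norm at most $Ce^{\Lambda_1(t-s)}$. Thus $|J_t^{-1}|\le Ce^{\Lambda_1t}$, and Duhamel's formula gives $|\nabla_zJ_t^{-1}|\le Cte^{\Lambda_1t}$.

Next let $e\in\R^n$ be a unit vector, and put $(\mathsf p,\mathsf q)=J_tJ_T^{-1}(e,0)$ for $t\ge T$. Lemma~\ref{l:ode} applies to $|\mathsf p|,|\mathsf q|$. For a large fixed $T$ it gives $|\mathsf p-e|\le\frac12$. Hence $e\cdot D\bar X_tJ_T^{-1}(e,0)\ge\frac12$, and so $|(D\bar X_t)^\top e|\ge c$ for $t\ge T$. For $t\le T$ the same bound holds because $J_t^{-1}$ is bounded. We take $R_t=(D\bar X_t)^\top[D\bar X_t(D\bar X_t)^\top]^{-1}$, which is bounded in $C^1$ by Lemma~\ref{l:der}.
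\end{proof}

\subsection{Decoupling of the tagged agents}
We treat the two frames together. Fix $t>0$ and let
\[
(\Psi^\mu,\sa,\sbb)=(\Phi_t^\mu,\ t,\ \min\{1,t\})\qquad\text{or}\qquad(\Psi^\mu,\sa,\sbb)=(\hat\Phi_t^\mu,\ 1,\ e^{-\lambda_-t}).
\]
In both cases $\Psi^{f_0}=\bar\Phi_t$ and $\sa e^{-\lambda_-t}\le C\sbb\le C\sa$. By Lemma~\ref{l:der}, the derivatives $\p_z^\alpha\p_s^j\Psi^\mu$ with $j\ge1$ are $O(\sa)$ in the position component and $O(\sbb)$ in the velocity component.

\begin{lemma}\label{l:dec}
There is a random $C^1$ field $\xi=(\xi^x,\xi^v)$, supported in $B$ and independent of $(Z_1,\dots,Z_k)$, such that
\[
\E\xi=0,\qquad\E\|\xi^x\|_{C^1}^4\le C(\sa\e)^4,\qquad\E\|\xi^v\|^4_{C^1}\le C(\sbb\e)^4,
\]
and for each $i\le k$,
\begin{equation}\label{e:dec}
\E\big|\Psi^{\mu^N}(Z_i)-\bar\Phi_t(Z_i)-\xi(Z_i)\big|^2\le C\sa^2k/N^2 .
\end{equation}
\end{lemma}
\begin{proof}
Let $Z_1',\dots,Z_k'$ be new independent samples of $f_0$, and put $Z_j'=Z_j$ for $j>k$. Set $\nu_j=\delta_{Z_j'}-f_0$ and $\mu_j=f_0+\frac1N\sum_{i\le j}\nu_i\in\cP(K)$. Then $\mu_N$ is the empirical measure of the $Z_j'$. Choose a smooth cutoff $\chi$, supported in the interior of $B$ and equal to $1$ on $K$, and define
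\begin{equation}\label{e:xi}
\xi=\frac\chi N\sum_{j=1}^N\p_s\Psi^{\mu_{j-1}+s\nu_j}\big|_{s=0}.
\end{equation}
In the linear equation for $\p_s\Psi^{\mu+s\nu}$, the measure $\nu$ appears only in a source term of the form $\int(\cdots)\dd\nu$. So the $j$-th summand has zero mean given $Z_1',\dots,Z_{j-1}'$. Thus \eqref{e:xi} is a martingale in the Hilbert space $H^{n+2}\subset C^1$, and the two components of its increments are bounded by $C\sa/N$ and $C\sbb/N$. Burkholder's inequality gives the moment bounds. Taylor's formula on each segment $[\mu_{j-1},\mu_j]$ gives
\[
|\Psi^{\mu_N}-\bar\Phi_t-\xi|\le C\sa/N\quad\text{on }K.
\]

It remains to compare $\Psi^{\mu^N}(Z_i)$ with $\Psi^{\mu_N}(Z_i)$. Changing one atom of an empirical measure changes $\Psi$ by at most $C\sa/N$. At this cost we replace the atom $Z_i$ of $\mu^N$ by $Z_i'$. Conditionally on $Z_i,Z_i',Z_{k+1},\dots,Z_N$, the two vectors are now independent copies of one function of $k-1$ independent variables. This function has differences bounded by $C\sa/N$, so by the Efron--Stein inequality its variance is at most $Ck\sa^2/N^2$.
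\end{proof}

\subsection{Averaging over a centered field}
A density in $H^1$ may have infinite Fisher information. We first write it as a mixture of better densities.

\begin{lemma}\label{l:mix}
If $f_0\in H^1$, then $f_0=\sum_q\pi_qg_q$, where the $g_q$ are probability densities, $\pi_q>0$, and $\sum_q\pi_q\|\sqrt{g_q}\|_{H^1}<\infty$.
\end{lemma}
\begin{proof}
Take $0\le\vartheta\in C_0^\infty((\frac12,2))$ with $\sum_{q\in\mathbb Z}\vartheta(2^{-q}r)^2=1$ for $r>0$. Put
\[
u_q=\sqrt{f_0}\,\vartheta(2^{-q}f_0),\qquad\pi_q=\|u_q\|_2^2,\qquad g_q=u_q^2/\pi_q,
\]
omitting the terms that vanish. Let $E_q=\{2^{q-1}<f_0<2^{q+1}\}$. Then $\|u_q\|_2\le C2^{q/2}|E_q|^{1/2}$ and $\|\nabla u_q\|_2\le C2^{-q/2}\|\nabla f_0\|_{L^2(E_q)}$. Therefore
\[
\sum_q\pi_q\|\nabla\sqrt{g_q}\|_2=\sum_q\|u_q\|_2\|\nabla u_q\|_2\le C|K|^{1/2}\|\nabla f_0\|_2 .\qedhere
\]
\end{proof}

We will use the superposition principle \cite[Theorem 8.2.1]{AGS}. It states that if a narrowly continuous curve of probability measures $m_s$ solves $\p_sm+\nabla\cdot(mb)=0$ with $\iint|b|^2\dd m_s\dd s<\infty$, then there is a random absolutely continuous curve with $\dot Y_s=b(s,Y_s)$ and $\Law Y_s=m_s$.

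\begin{proposition}\label{p:avg}
Let $\Phi$ be smooth near $B$. Let $\zeta_1,\zeta_2$ be random $C^1$ vector fields, supported in $B$, with mean zero, and jointly independent of $(Z_1,\dots,Z_k)$. Put $\xi_l=D\Phi\,\zeta_l$. Suppose that
\[
\|\xi_l\|_{C^1}\le Md_l,\qquad\|\zeta_l\|_{C^1}\le Mh_l,\qquad h_1\le h_2,\qquad h_1/d_1\le h_2/d_2,
\]
where $d_l,h_l>0$ are numbers and $M\ge1$ is random. Then
\[
\W\Big(\Law\big((\Phi+\xi_1+\xi_2)(Z_i)\big)_{i\le k},\ (\Phi\sharp f_0)^{\otimes k}\Big)\le C\sqrt k\sum_ld_l\,\omega_k(h_l),
\]
where $C$ depends only on $f_0$ and on a bound for $\E M^4$. The same holds with a single field.
\end{proposition}
\begin{proof}
If $\omega_k(h_l)=1$, we delete $\xi_l$ at the admissible cost $C\sqrt k\,d_l$. From now on $l$ runs over the remaining fields, if there are any. For these, $h_l\le\omega_k(h_l)<1$.

\emph{Step 1: passing to flows.} Let $e^{s\zeta}$ denote the flow of $\zeta$. Since $\Phi(e^{\zeta_l}z)-\Phi(z)=\int_0^1\xi_l(e^{s\zeta_l}z)\dd s$, we have
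\[
|\Phi(e^{\zeta_2}e^{\zeta_1}z)-(\Phi+\xi_1+\xi_2)(z)|\le CM^2(d_1h_1+d_2h_2).
\]
So it suffices to treat the law of $(\Phi(e^{\zeta_2}e^{\zeta_1}Z_i))_{i\le k}$.

Write $f_0$ as in Lemma~\ref{l:mix}, with a single term if $\sqrt{f_0}\in H^1$. Since $\W^2$ is jointly convex, we may condition on the components from which the $Z_i$ are drawn, and average at the end. So let $Z_i$ have density $g_i$, and put $I_i=\|\sqrt{g_i}\|_{H^1}$.

The flow $e^{s\zeta}$ acts on square roots of densities as a unitary group on $L^2$, with generator $-\zeta\cdot\nabla-\frac12\nabla\cdot\zeta$. By unitarity and the triangle inequality, for $s_1,s_2\in[0,1]$,
\begin{equation}\label{e:hell}
\Big\|\sqrt{(e^{s_2\zeta_2}e^{s_1\zeta_1})\sharp g_i}-\sqrt{g_i}\Big\|_2\le CM(s_1h_1+s_2h_2)I_i .
\end{equation}

\emph{Step 2: moving one agent at a time.} The move $m=(i,l)$ carries agent $i$ along $\zeta_l$ for one unit of time and keeps the other agents fixed. Put $d_m=d_l$ and $H_m=h_lI_i$. We perform the moves in increasing order of $H_m/d_m$, which is Smith's rule from scheduling \cite{Sm}. Ties are broken so that $(i,1)$ precedes $(i,2)$, as the hypotheses allow. The final configuration is $(e^{\zeta_2}e^{\zeta_1}Z_i)_{i\le k}$.

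Consider an instant during the move $m=(i,l)$. Let $\varrho$ be the density of the $k$ agents given the fields, and let $\varrho_0=g_1\otimes\dots\otimes g_k$. Both are product densities, and the squared Hellinger distance is subadditive over products. So \eqref{e:hell} gives
\[
\|\sqrt\varrho-\sqrt{\varrho_0}\|_2^2\le CM^2\Sigma_m,\qquad\Sigma_m=\min\{1,H_m^2\}+\sum_{m'\prec m}H_{m'}^2,
\]
where $m'\prec m$ denotes the earlier moves of agents other than $i$.

The averaged density $\bar\varrho=\E\varrho$ solves a continuity equation. Its velocity has the $i$-th component $\E[\zeta_l(z_i)\varrho]/\bar\varrho$, and all other components vanish. Multiplying this velocity by $D\Phi(z_i)$ gives $\E[U\varrho]/\bar\varrho$, where $U=\xi_l(z_i)$. Let primes denote an independent copy of the fields. Since $\E U=0$, we have $\E[U\varrho]=\frac12\E[(U-U')(\varrho-\varrho')]$ at every point. By the Cauchy--Schwarz inequality,
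\[
|\E[U\varrho]|^2\le\bar\varrho\ \E\big[|U-U'|^2(\sqrt\varrho-\sqrt{\varrho'})^2\big].
\]
Dividing by $\bar\varrho$ and integrating, we find
\begin{equation}\label{e:action}
\int\frac{|\E[U\varrho]|^2}{\bar\varrho}\le Cd_m^2\Sigma_m .
\end{equation}

\emph{Step 3: summing the costs.} Apply the superposition principle to $\bar\varrho$ over the whole sequence of moves. We obtain a random curve $(Y_1,\dots,Y_k)$ that joins the initial law to the final one. The component $Y_i$ changes only during the moves of agent $i$, and there are at most two of these. By \eqref{e:action},
\[
\sum_i\E|\Phi(Y_i(\mathrm{end}))-\Phi(Y_i(0))|^2\le C\sum_md_m^2\Sigma_m .
\]
Our ordering gives $d_m^2H_{m'}^2\le(d_mH_m)(d_{m'}H_{m'})$ for $m'\prec m$. Now average over the components. The $I_i$ become independent copies of a random variable $I$ with $\E I<\infty$. The squared distance is therefore at most
\[
Ck\sum_ld_l^2\,\E\min\{1,h_l^2I^2\}+Ck^2\Big(\sum_ld_lh_l\Big)^2(\E I)^2 .
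\]
If $\sqrt{f_0}\in H^1$, then $I$ is a constant and the first term is at most $Ck\sum_ld_l^2h_l^2$. If $f_0\in H^1$, we use $\min\{1,h^2I^2\}\le hI$. In both cases the total is at most $Ck\sum_ld_l^2\omega_k(h_l)^2$.
\end{proof}

\subsection{Proof of the upper bounds}
Take $\xi$ from Lemma~\ref{l:dec}. We split it into a part that carries the displacement of positions and a part that acts only on velocities:
\begin{align*}
\zeta_1&=R_t\xi^x,&\xi_1&=D\bar\Phi_t\zeta_1=(\xi^x,\ D\bar V_tR_t\xi^x),\\
\zeta_2&=(D\bar\Phi_t)^{-1}\xi_2,&\xi_2&=\xi-\xi_1=(0,\ \xi^v-D\bar V_tR_t\xi^x).
\end{align*}
Recall that $\|D\bar V_t\|_{C^1(B)}\le Ce^{-\lambda_-t}$ and $\sa e^{-\lambda_-t}\le C\sbb$. By Lemmas~\ref{l:lift} and~\ref{l:dec}, Proposition~\ref{p:avg} applies to $\Phi=\bar\Phi_t$ with $\E M^4\le C$ and
\[
d_1=h_1=\sa\e,\qquad d_2=\sbb\e,\qquad h_2=C_1\sbb\e\,e^{\Lambda_+t}.
\]
Here $C_1\ge1$ is chosen so that $h_1\le h_2$. Adding the error from \eqref{e:dec}, we get
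\begin{equation}\label{e:master}
\W\Big(\Law\big(\Psi^{\mu^N}(Z_i)\big)_{i\le k},f_t^{\otimes k}\Big)\le C\eta\big[\sa\,\omega_k(\sa\e)+\sbb\,\omega_k(\sbb\e e^{\Lambda_+t})+\sa\eta\big].
\end{equation}

In the fixed frame, $\sa=t$ and $\sbb=\min\{1,t\}$. For $t\ge1$ the last term is absorbed by the first, since $\omega_k(r)\ge\eta$ for $r\ge\e$. For $t\le1$ it is absorbed by $t\,\omega_k(\e e^{\Lambda_+t})$. This proves \eqref{e:upper}, and with it the upper bound in \eqref{e:two}.

In the centered frame, $\sa=1$ and $\sbb=e^{-\lambda_-t}$. The field $\xi_2$ does not affect positions, so the proposition with a single field gives
\[
\W(\hat\rho_t^{(k)},\rho_t^{\otimes k})\le C\eta\,\omega_k(\e).
\]
This is the first bound of Theorem~\ref{t:unif}. For the second, put $y=e^{(\Lambda_+-\lambda_-)t}\ge1$ and $\beta=\lambda_-/(\Lambda_+-\lambda_-)$. The middle term in \eqref{e:master} is $y^{-\beta}\omega_k(\e y)$, and
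\[
y^{-\beta}\min\{1,\eta y\}\le\eta^{\min\{1,\beta\}},\qquad y^{-\beta}\min\{1,\sqrt{\e y}\}\le\e^{\min\{1/2,\beta\}}\le\sqrt\e+\eta^\beta .
\]
So \eqref{e:master} is at most $C\eta^{1+\min\{1,\beta\}}$, plus $C\eta\sqrt\e=C\sqrt kN^{-3/4}$ in the case $f_0\in H^1$. Since $(1+\beta)/2\to\gamma_*$ as $\lambda_-\to\lambda$ and $\Lambda_+\to\Lambda$, Theorem~\ref{t:unif} follows. \qed

\section{Lower bounds for the forceless system}

\subsection{Proof of the lower bound in Theorem \ref{t:main}}
Let $k\ge2$, $W=\W(f_t^{(k)},f_t^{\otimes k})$ and $\sfs_0^2=\int|v|^2\dd f_0>0$. Let $y_i$ stand for either $x_i$ or $v_i$, and put $\sfs^2=\int|y|^2\dd f_t$. For $j\le k$ the map $S_j=j^{-1/2}\sum_{i\le j}y_i$ is $1$-Lipschitz. Under $f_t^{\otimes k}$ it has $L^2$ norm $\sfs$, because $f_t$ is centered. So under $f_t^{(k)}$ its norm differs from $\sfs$ by at most $W$. Comparing $j=k$ with $j=1$, we obtain
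\begin{equation}\label{e:cov}
(k-1)|\E\,y_1\cdot y_2|=\big|\E|S_k|^2-\E|S_1|^2\big|\le4W(\sfs+W).
\end{equation}
On the other hand, exchangeability gives
\begin{equation}\label{e:exch}
\E\,y_1\cdot y_2=\E|y^N|^2-\frac{\E|y_1-y^N|^2}{N-1},\qquad y^N=\frac1N\sum_jy_j .
\end{equation}

\emph{Step 1: bounded times.} Take $y=v$. Conservation of momentum gives $\E|v^N|^2=\sfs_0^2/N$. The energy law and \eqref{e:flock} give $\E|v_1-v^N|^2\le e^{-2\lambda t}\sfs_0^2(N-1)/N$. So $\E\,v_1\cdot v_2\ge\sfs_0^2(1-e^{-2\lambda t})/N$, and \eqref{e:cov} yields $W\ge c\min\{1,t\}\eta^2$. This is the desired bound on any bounded time interval. From now on $t$ is large.

\emph{Step 2: the drift.} Take $y=x$. Then $\E|x^N|^2=\frac1N\int|x+tv|^2\dd f_0$, while $|x_1-x^N|\le D$ and $\sfs\le D$. So $\E\,x_1\cdot x_2\ge ct^2/N$ for large $t$, and \eqref{e:cov} yields
\begin{equation}\label{e:drift}
W\ge c\min\{\eta^2t^2,\eta t\}.
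\end{equation}

\emph{Step 3: a graph that attracts $f_t$.} The remaining term comes from the thinness of $f_t$ in velocity. Write $F_t(x,v)=m_t(x)-a_t(x)v$. On $\{|x|\le D+3\}$ we have $a_t\ge\phi(2D+3)$, the derivatives of $a_t$ are bounded, and $m_t$ and its derivatives are $O(e^{-\lambda t})$.

Fix $0<\beta<\min\{\lambda_-,\phi(2D+3)\}$. Let $(x(t,y),v(t,y))$ be the characteristic of \eqref{e:VE} that starts from $(y,0)$ at time $T$, where $|y|\le D+2$. While it stays in $\{|x|\le D+3\}$, we have $|v|\le Ce^{-\beta t}$ with $C$ independent of $T$. For large $T$ it therefore stays there for all time. Apply Lemma~\ref{l:ode} to the first derivatives in $y$, and then to the second. For a large fixed $T$ and all $t\ge T$ we get
\[
|x-y|+|\nabla_yx-I|\le\tfrac12,\qquad|\nabla_y^2x|\le C,\qquad\|v(t,\cdot)\|_{C^2}\le Ce^{-\beta t}.
\]
Hence $U_t(x(t,y))=v(t,y)$ defines a function on $\{|x|\le D+1\}$ with
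\[
\|U_t\|_{C^2}\le Ce^{-\beta t},\qquad\p_tU+U\cdot\nabla U=F_t(x,U).
\]
For $z\in K$, the difference $w=\bar V_t-U_t(\bar X_t)$ solves $\dot w=-a_t(\bar X_t)w-(w\cdot\nabla)U_t$. By \eqref{e:a},
\begin{equation}\label{e:thin}
|v-U_t(x)|\le Ce^{-ta_\infty(x)}\quad\text{on }\supp f_t .
\end{equation}

\emph{Step 4: the exponential term.} Choose a smooth $\chi_0\ge0$ with compact support in $\{|x|<D+1,\ a_\infty>\Lambda_-\}$ and with $\int\chi_0\dd\rho_\infty>0$. Put $\psi(x,v)=\chi_0(x)(v-U_t(x))$. All velocities lie in the convex set $\{|v|\le A_0\}$, where $\psi$ is bounded in $C^2$ uniformly in $t$. Let $\xi$ be the field of Lemma~\ref{l:dec} in the fixed frame, and set
\[
S=\frac1{\sqrt k}\sum_{i\le k}\psi(x_i,v_i),\quad\bar S=\frac1{\sqrt k}\sum_{i\le k}\psi(\bar\Phi_t(Z_i)),\quad L=\frac1{\sqrt k}\sum_{i\le k}D\psi(\bar\Phi_t(Z_i))\,\xi(Z_i).
\]
Write $\sd(S)=\|S-\E S\|_{L^2}$. Then $\sd(S)-\sd(\bar S)\le CW$, and $\sd(\bar S)\le Ce^{-\Lambda_-t}$ by \eqref{e:thin}.

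If $z=\bar z+\xi+r$, then $|\psi(z)-\psi(\bar z)-D\psi(\bar z)\xi|\le C(|\xi|^2+|r|)$. So Lemma~\ref{l:dec} gives
\[
\|S-\bar S-L\|_{L^2}\le Ct^2\eta^2 .
\]
Since $\E[L\,|\,Z_1,\dots,Z_k]=0$, we have $\sd(\bar S+L)^2=\sd(\bar S)^2+\E|L|^2$. Conditioning on $\xi$ instead, we get
\[
\E|L|^2\ge k\,\E\Big|\int D\psi(\bar\Phi_t)\,\xi\dd f_0\Big|^2 .
\]
By \eqref{e:center} and \eqref{e:xi}, on $K$ the component $\xi^v$ is the sum of two terms. One is the mean velocity of the points $Z_j'$, whose $L^2$ norm is $\sfs_0\e$. The other is the corresponding field for the centered frame, whose norm is $O(e^{-\lambda_-t}\e)$. Also, $\nabla_v\psi=\chi_0I$ and $|\nabla_x\psi|\le Ce^{-\beta t}$ on $\supp f_t$. Thus for large $t$,
\[
\|L\|_{L^2}\ge\eta\Big(\sfs_0\int\chi_0\dd\rho_t-Cte^{-\beta t}\Big)\ge c\eta .
\]
Collecting these estimates,
\[
CW+Ct^2\eta^2\ge\sqrt{\sd(\bar S)^2+c\eta^2}-\sd(\bar S)\ge c\min\{\eta^2e^{\Lambda_-t},\eta\}.
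\]
If $\eta t\le1$, then $t^2\eta^2\le CW$ by \eqref{e:drift}. If $\eta t\ge1$, then \eqref{e:drift} already gives $W\ge c\eta$. In both cases $W\ge c\min\{\eta^2e^{\Lambda_-t},\eta\}$. Together with \eqref{e:drift}, this completes the proof. \qed

\subsection{Proof of Proposition \ref{p:sharp}}
(a) Apply \eqref{e:cov} and \eqref{e:exch} to $y_i=x_i-x^N$, now with $W=\W(\hat\rho_t^{(k)},\rho_t^{\otimes k})$. Since $y^N=0$, we get $\frac{k-1}{N-1}\E|y_1|^2\le4W(\sfs+W)$. Either $W\ge\sfs/2$, or $\E|y_1|^2\ge\sfs^2/4$ and then $W\ge\sfs k/(48N)$.

In (b) and (c) it suffices to take $k=1$, because the distance for $k$ agents is at least $\sqrt k$ times the distance for one.

(b) Let $\phi=2\Lambda-\lambda$ on $[0,4]$ and $\phi=\lambda$ on $[6,\infty)$. Let $g\in C_0^\infty$ be a probability density, even in $x$ and in $v$, supported in $\{|x|\le1,\ |v|\le\lambda/2\}$. Take
\[
f_0=\tfrac12g(x-5e_1,v)+\tfrac12g(x+5e_1,v).
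\]
Relative velocities are at most $\lambda e^{-\lambda t}$, so mutual distances change by at most $1$. Hence the kernel always equals $2\Lambda-\lambda$ within each of the two clusters, and $\lambda$ between them. So $\phi(D)=\lambda$, and $\phi*\rho_\infty=\Lambda$ on $\supp\rho_\infty$.

In the kinetic solution both clusters keep zero mean velocity. Thus $\bar V_t=e^{-\Lambda t}v$ on $K$.

In the discrete system, let $N_\pm$ be the sizes of the clusters and $u_\pm$ their mean velocities. If $N_\pm\ne0$, then $\frac{\mathrm d}{\mathrm dt}(u_+-u_-)=-\lambda(u_+-u_-)$. Moreover,
\[
\frac1N\sum_i|v_i-v^N|^2\ge\frac{N_+N_-}{N^2}|u_+-u_-|^2,\qquad\E\big[|u_+-u_-|^2(0)\,\big|\,N_\pm\big]=\frac{\sfs_0^2N}{N_+N_-}.
\]
Both clusters are non-empty with probability at least $\frac12$. So $\E|v_1-v^N|^2\ge\sfs_0^2e^{-2\lambda t}/(2N)$, and
\[
\W(\hat f_t^{(1)},f_t)\ge\sfs_0\Big(\frac{e^{-\lambda t}}{\sqrt{2N}}-e^{-\Lambda t}\Big).
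\]
When $e^{(\Lambda-\lambda)t}=\sqrt{8N}$, the right hand side equals $\sfs_0(8N)^{-\gamma_*}$.

(c) For $j\ge5$ choose disjoint intervals $I_j\subset[0,2]$, where $I_j$ consists of $\lfloor2^jj^{-2}\rfloor$ cells of length $2^{-j}$. Let $b\ge0$ be a smooth bump supported in $[0,\frac14]$. On each cell $[w_0,w_0+2^{-j}]$ of $I_j$ put
\[
g(w)=j^{-1}2^{-j}b(2^j(w-w_0)),
\]
and put $g=0$ elsewhere. Then $g\in C_0^1(\R)$ and $\int_{I_j}g\asymp j^{-3}2^{-j}$. Normalize and translate $g$ so that it is a centered probability density. Let $f_0$ be the product of $g(v\cdot e_1)$ and a smooth, compactly supported, centered density in the other variables.

For $\phi\equiv1$ and $t=\log2$ we have $\bar V_t=\frac12v$ and $v_1(t)=\frac12(v_1(0)+v^N)$. So, with $w_i$ independent of law $g$,
\[
4\W^2(f_t^{(1)},f_t)\ge\E\operatorname{dist}\Big(w_1+\frac1N\sum_iw_i,\ \supp g\Big)^2 .
\]
Choose $j$ with $1\le2^j/\sqrt N<2$. Consider the event that $w_1\in I_j$ and $\frac{2^j}N\sum_{i\ge2}w_i\in[0.4,0.6]$. For large $N$, the central limit theorem shows that its probability is at least $cj^{-3}2^{-j}$. On this event the distance above is at least $2^{-j}/10$. Hence $\W^2(f_t^{(1)},f_t)\ge cj^{-3}2^{-3j}$, which is the claim. \qed

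\section{Upper bound for the forced system}

We now prove Theorem~\ref{t:forced}. Let $B$ be a compact neighborhood of $K$ in $\{v\cdot e_n>0,\ \theta>0\}$. For $\mu\in\cP(K)$, define the flow $\Phi_t^\mu=(X,V,\Theta)$ from \eqref{e:CSR} in the same way as \eqref{e:flow}, and regard $(V,\Theta)$ as its velocity component. The dynamics entered the proof of \eqref{e:upper} only through the following facts on $B$, with some $0<\lambda_-<\Lambda_+$:
\begin{enumerate}
\item[(i)] for $j\ge1$, $|\p_z^\alpha\p_s^jX|\le Ct$ and $|\p_z^\alpha\p_s^j(V,\Theta)|\le C\min\{1,t\}$;
\item[(ii)] for $\alpha\ne0$, $|\p_z^\alpha X|\le C$ and $|\p_z^\alpha(V,\Theta)|\le Ce^{-\lambda_-t}$;
\item[(iii)] the conclusions of Lemma~\ref{l:lift}.
\end{enumerate}
We verify them in turn.

\emph{Step 1: flocking.} Write $V=e^\ell(w,1)$ with $w\in\R^{n-1}$. The force does not turn the velocity, which is also the basis of the Grassmannian reduction of \cite{LRS}. So it drops out of the equation for $w$. With $\phi_{zy}=\phi(X(z)-X(y))$,
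\begin{align*}
\p_tw(z)&=\int\phi_{zy}\,e^{\ell(y)-\ell(z)}(w(y)-w(z))\dd\mu(y),\\
\p_t\Theta(z)&=\kappa\int\phi_{zy}\,(\Theta(y)-\Theta(z))\dd\mu(y),\\
\p_t\ell(z)&=\int\phi_{zy}\,(e^{\ell(y)-\ell(z)}-1)\dd\mu(y)+G,\qquad G=\sigma\big(\Theta-e^{p\ell}(1+|w|^2)^{p/2}\big).
\end{align*}
By the maximum principle, $w$ and $\Theta$ stay in the convex hulls of their initial ranges. Then $\ell$ is bounded, because $G<0$ for large $\ell$ and $G>0$ for very negative $\ell$. In this range $\p_\ell G\le-c$.

Put $P=\osc X$, $Q=\osc w+\osc\Theta$ and $R=\osc\ell$. By \eqref{e:osc} and the maximum principle,
\[
\dot P\le C(Q+R),\qquad\dot Q\le-c\phi(P)Q,\qquad\dot R\le-cR+CQ .
\]
For a large $C_1$, the function $\tilde P=P+C_1R$ satisfies $\dot{\tilde P}\le CQ$, and $\phi(\tilde P)\le\phi(P)$. So $Q+c'\int_0^{\tilde P}\phi$ does not increase for a small $c'>0$. The heavy tail condition now bounds $P$. Hence $Q+R\le Ce^{-\lambda_-t}$ for all small $\lambda_->0$, uniformly in $\mu$.

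\emph{Step 2: derivatives.} Let $\p=\p_z^\alpha\p_s^j$ have positive order. Redefine $P,Q,R$ by applying $\p$ to the differences, as in Lemma~\ref{l:der}. Put $S=\max|\p w|+\max|\p\Theta|$ and $S'=\max|\p\ell|$. Assume inductively that at all lower orders $P,S,S'\le C$ and $Q,R\le Ce^{-\lambda_-t}$. Set $E=e^{-\lambda_-t}(1+P+S+S')$.

When we differentiate one of the three integrals above, the principal term is an alignment term for $\p w$, $\p\Theta$ or $\p\ell$, with a kernel bounded below by a positive constant. Every other term has a decaying factor of lower order, and is $O(E)$.

Next, $\p G$ equals $\p_\ell G\,\p\ell+O(|\p w|+|\p\Theta|)$ plus bounded products of lower order derivatives. The same is true of $\p V$, with $\p_\ell V$ in place of $\p_\ell G$. If $\alpha\ne0$, these products are $O(e^{-\lambda_-t})$. If $\alpha=0$, their oscillations are $O(e^{-\lambda_-t})$, and so are those of the coefficients of the top order terms. Therefore
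\begin{gather*}
\dot P\le C(Q+R+E),\qquad\dot Q\le-cQ+CE,\qquad\dot R\le-cR+C(Q+E),\\
\dot S\le CE,\qquad\dot S'\le-cS'+C(1+S+E).
\end{gather*}
The constant $c$ does not depend on $\p$, and we fix $\lambda_-<c/2$. Integrating in the order $Q,R,P,S,S'$, we obtain
\[
1+P+S+S'\le C+C\int_0^tE\dd\tau .
\]
By Gr\"onwall's lemma the left hand side is bounded, and then $Q+R\le Ce^{-\lambda_-t}$. This closes the induction and proves (ii). It also proves (i), because $\p_tX=V$ and the derivatives with $j\ge1$ vanish at $t=0$.

\emph{Step 3: the inverse.} The matrix of the linearized equation along $\bar\Phi_t$ is bounded in $C^1(B)$. So $\|(D\bar\Phi_t)^{-1}\|_{C^1(B)}\le Ce^{\Lambda_+t}$ for some $\Lambda_+>\lambda_-$. Let $(X',w',\Theta',\ell')$ solve the linearized equation. Put $P=|X'|$ and $Q=C_1|\ell'|+C_2(|w'|+|\Theta'|)$ with $1\ll C_1\ll C_2$. By Step 1,
\[
\dot P\le Q,\qquad\dot Q\le-cQ+Ce^{-\lambda_-t}(P+Q).
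\]
For large times, Lemma~\ref{l:ode} applies with a small $\beta$. The matrix $R_t$ is then constructed exactly as in Lemma~\ref{l:lift}. This proves (iii).

Lemma~\ref{l:dec} and Proposition~\ref{p:avg} hold unchanged in $\R^{2n+1}$. They give \eqref{e:master} with $\sa=t$ and $\sbb=\min\{1,t\}$, and Theorem~\ref{t:forced} follows. \qed

\end{document}
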